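\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\title{\textbf{Logarithmic continuity and failure of H\"older continuity\\ for the gradient in widely degenerate parabolic systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider weak solutions $u:\Omega_T\to\R^N$ of the system
\[
u_t-\dv\Big((|Du|-1)_+^{p-1}\frac{Du}{|Du|}\Big)=f,
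\]
where $\Omega\subset\R^n$, $p\ge2$ and $f\in L^q_{\rm loc}$ with $q>n+2$. The truncated gradient $(|Du|-1)_+Du/|Du|$ is known to be continuous. We prove that it has the modulus of continuity $|\log r|^{-\beta}$, with $\beta=\beta(n,N,p)>0$. We also prove that it need not be H\"older continuous when $n,N\ge2$, even if $f=0$, and that for $n,N\ge3$ the logarithmic modulus is optimal up to the value of $\beta$.
\end{abstract}

\medskip
\noindent{\small\textbf{Key words.} Widely degenerate systems. Modulus of continuity. Monotonicity formula. Stefan problem.}

\smallskip
\noindent{\small\textbf{AMS Classification.} 35B45, 35B65, 35K40, 35K65, 35R35}

\section{Introduction}

This paper is concerned with the spatial gradient of weak solutions $u:\Omega_T\to\R^N$ of
\begin{equation}\label{eq}
u_t-\dv\Big((|Du|-1)_+^{p-1}\frac{Du}{|Du|}\Big)=f\qquad\text{in }\Omega_T=\Omega\times(0,T),
\end{equation}
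where $\Omega\subset\R^n$ is a bounded domain, $n\ge2$, $N\ge1$ and $p\ge2$. The scalar equation models filtration with a limiting pressure gradient (see \cite{AP}), and its stationary version governs congested transport \cite{BCS}. The diffusion is switched off wherever $|Du|\le1$. Regularity beyond the Lipschitz bound can therefore be asked only of functions of the gradient that do not see the unit ball, such as
\[
H_\lambda(Du)=(|Du|-1)_+^{\lambda}\frac{Du}{|Du|},\qquad\lambda>0.
\]

Two kinds of regularity have been studied for such functions. The first is Sobolev regularity, which goes back to \cite{BCS} in the elliptic case and to \cite{AP} in the parabolic one. Gentile and Passarelli di Napoli \cite{GP} obtained it for $f\in L^2_{\rm loc}$, for a function that vanishes on the larger set $\{|Du|\le1+\delta\}$. Later developments can be found in \cite{Am,ISV,Ki}.

The second is continuity. For the elliptic equation it was proved by Santambrogio and Vespri \cite{SV} in the plane, where their method gives a logarithmic modulus, and by Colombo and Figalli \cite{CoF} in every dimension. B\"ogelein, Duzaar, Giova and Passarelli di Napoli extended it to elliptic systems \cite{BDGP1} and then to the parabolic system \eqref{eq} in \cite{BDGP2}. Strunk \cite{Str} treated parabolic equations with general convex degeneracy sets. These proofs also work outside $\{|Du|\le1+\delta\}$. They yield H\"older estimates there, but the exponent depends on $\delta$, and only qualitative continuity survives as $\delta\to0$. This leaves open the question of the true modulus of continuity of $H_1(Du)$; see \cite[Section 1.5]{Str}. In particular, one would like to know whether \eqref{eq} shares the H\"older gradient regularity of the parabolic $p$-Laplace system.

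We show that it does not, and that the correct scale for the system is logarithmic. Our first result is, as far as we know, the first explicit modulus of continuity for $H_1(Du)$ in the vectorial case. The notation is explained in Section \ref{sec:prelim}.

\begin{thm}\label{T1}
Let $n\ge2$, $N\ge1$ and $p\ge2$. There exists $\beta=\beta(n,N,p)>0$ with the following property. If $u$ is a weak solution of \eqref{eq} with $f\in L^q_{\rm loc}(\Omega_T,\R^N)$, $q>n+2$, and $Q_{2R}\Subset\Omega_T$, then
\begin{equation}\label{main}
|H_1(Du(z_1))-H_1(Du(z_2))|\le C\Big[\log\Big(2+\frac1{d(z_1,z_2)}\Big)\Big]^{-\beta}
\end{equation}
for all distinct $z_1,z_2\in Q_R$. The constant $C$ depends only on $n,N,p,q,R$, $\|f\|_{L^q(Q_{2R})}$ and $\|Du\|_{L^\infty(Q_{2R})}$.
\end{thm}

The gradient is known to be locally bounded, so $C$ is finite. The same modulus is inherited by the flux $H_{p-1}(Du)$.

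Let us describe the difficulty. Where $|Du|\approx1+1/\Lambda$, the function $|Du|^2$ is a subsolution of a linear equation whose ellipticity ratio can be of order $\Lambda$. The constants of the De Giorgi--Nash--Moser theory depend exponentially on this ratio, whereas \eqref{main} requires polynomial dependence. We replace that theory by a quantitative strong maximum principle, Proposition \ref{SMP}: if $|Du|$ is within $\Lambda^{-c}$ of its supremum at one point, then $Du$ is almost constant on a cylinder of polynomial size. Its proof runs once backward and once forward in time. The backward step is a Gaussian almost monotonicity formula, in the spirit of \cite{Stw}, for a function of $Du$ concentrated on a thin cap. The forward step is an energy estimate with exponential weights, as in \cite{Da}. The two steps can be combined because they take place in the same anisotropic geometry, thanks to Lemma \ref{alg}.

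Our second result shows that the logarithm in \eqref{main} is really there.

\begin{thm}\label{T2}
Let $n=N\ge2$ and $p\ge2$. There exist a weak solution $u$ of \eqref{eq} in $B_1\times(0,\infty)$ with $f=0$, a time $t_*>0$ and constants $c,C>0$ with the following property. For every sufficiently small $r>0$ there is $t\in[t_*-r^2,t_*)$ such that $H_1(Du(0,t))=0$, while for $|x|=r$
\begin{equation}\label{lower}
|H_1(Du(x,t))|\ge
\begin{cases}
c\,|\log r|^{-\frac2{n-2}}&\text{if }n\ge3,\\[2pt]
\exp\big(-C\sqrt{|\log r|}\,\big)&\text{if }n=2.
\end{cases}
\end{equation}
In particular, $H_\lambda(Du)$ is not locally H\"older continuous for any $\lambda>0$. Moreover, $H_\lambda(Du)\notin L^q_{\rm loc}(0,\infty;W^{1,q}_{\rm loc}(B_1))$ for all $\lambda>0$ and $q>n+2$.
\end{thm}

By adding dummy variables or zero components, one obtains the same conclusion for all $n,N\ge2$, with $\min\{n,N\}$ in place of $n$. Hence, if $n,N\ge3$, the exponent in Theorem \ref{T1} must satisfy
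\[
\beta\le\frac{2}{\min\{n,N\}-2}.
\]

The mechanism behind Theorem \ref{T2} is vectorial. For $p=2$, inserting $u=x/\sqrt n+\eps D\varphi$ in \eqref{eq} and letting $\eps\to0$ gives formally $v_t=\frac1n\Delta v_+$ for $v=\Delta\varphi$. This is the one-phase Stefan problem. Our solution is the analogue of a melting ball of ice, and the rates in \eqref{lower} are those familiar from the work of Caffarelli and Friedman \cite{CaF} and of Herrero and Vel\'azquez \cite{HV} on that problem. The proof does not use this formal limit. It works directly with \eqref{eq}, starting from an explicit initial datum.

We do not determine the best value of $\beta$. We also make no claim that the logarithmic modulus is optimal when $\min\{n,N\}\le2$, or for stationary solutions.

\section{Notations and preliminaries}\label{sec:prelim}

The letters $c$ and $C$ denote positive constants that may change from line to line. Vectors and matrices carry the Euclidean norm. For $z_0=(x_0,t_0)$ we set $Q_\rho(z_0)=B_\rho(x_0)\times(t_0-\rho^2,t_0)$, and we drop the vertex when it is clear. The parabolic distance is $d(z_1,z_2)=|x_1-x_2|+|t_1-t_2|^{1/2}$.

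We put $H_\lambda(0)=0$. The map $H_1$ is $1$-Lipschitz, and it is a homeomorphism of $\{|\xi|>1\}$ onto $\R^{N\times n}\setminus\{0\}$. We write
\[
H_{p-1}(\xi)=m(|\xi|)\,\xi,\qquad m(s)=\frac{(s-1)_+^{p-1}}{s}.
\]
Since $p\ge2$, the function $m$ is locally Lipschitz and nondecreasing, and
\begin{equation}\label{mprime}
m'(s)=m(s)\Big(\frac{p-1}{s-1}-\frac1s\Big)>0\qquad\text{for }s>1.
\end{equation}

\begin{definition}
A map $u\in C^0([0,T];L^2(\Omega,\R^N))\cap L^p(0,T;W^{1,p}(\Omega,\R^N))$ is a weak solution of \eqref{eq} if
\[
\int_{\Omega_T}\big(-u\cdot\varphi_t+\langle H_{p-1}(Du),D\varphi\rangle\big)\,dz=\int_{\Omega_T}f\cdot\varphi\,dz\qquad\text{for all }\varphi\in C_0^\infty(\Omega_T,\R^N).
\]
\end{definition}

For $f=0$ the system is invariant under the scaling $u\mapsto u(rx,r^2t)/r$. We use two known results on \eqref{eq}. Part (i) below is the main theorem of \cite{BDGP2}, and part (ii) is the local gradient bound of \cite{AB}.

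\begin{thm}\label{known}
Let $n\ge2$, $N\ge1$ and $p\ge2$.
\begin{itemize}
\item[(i)] If $u$ is a weak solution of \eqref{eq} with $f\in L^q_{\rm loc}$, $q>n+2$, then $H_1(Du)$ is continuous in $\Omega_T$. In particular $Du$ is locally bounded.
\item[(ii)] If $u$ is a weak solution in $Q_r$ with $f=0$ and $\fint_{Q_r}|Du|^p\,dz\le K$, then $|Du|\le M(n,N,p,K)$ a.e.\ in $Q_{r/2}$.
\end{itemize}
\end{thm}

We always use the continuous representatives of $H_1(Du)$ and of
\[
w:=(|Du|-1)_+.
\]

\subsection{Some algebraic inequalities}

Let $\cE(\xi,\xi_0)=\langle H_{p-1}(\xi)-H_{p-1}(\xi_0),\xi-\xi_0\rangle$. Expanding the product, with $s=|\xi|$ and $s_0=|\xi_0|$, we find
\begin{equation}\label{Eid}
\cE(\xi,\xi_0)=\frac{m(s)+m(s_0)}2\,|\xi-\xi_0|^2+\frac{m(s)-m(s_0)}2\,(s^2-s_0^2),
\end{equation}
where both terms are nonnegative. By \cite[Lemma 4.1]{BCS} and the identity $H_{p/2}=|H_1|^{p/2-1}H_1$, we also have
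\begin{equation}\label{Ep}
\cE(\xi,\xi_0)\ge\frac4{p^2}|H_{p/2}(\xi)-H_{p/2}(\xi_0)|^2\ge c(p)\,|H_1(\xi)-H_1(\xi_0)|^p.
\end{equation}
For $|\xi|>1$ we define the symmetric $n\times n$ matrix
\[
\ba(\xi)=m(|\xi|)\,I+\frac{m'(|\xi|)}{|\xi|}\,\xi^T\xi\ \ge\ m(|\xi|)\,I.
\]
The point of the next lemma is that its constant does not depend on $|\xi_0|-1$, although $\xi$ may be far from $\xi_0$.

\begin{lemma}\label{alg}
There is $c_0=c_0(p)\ge1$ such that, if $|\xi_0|>1$, $|\xi|\le2|\xi_0|-1$ and $\zeta\in\R^n$, then
\[
\big|\big(H_{p-1}(\xi)-H_{p-1}(\xi_0)\big)\zeta\big|^2\le c_0\,\cE(\xi,\xi_0)\,\langle\ba(\xi_0)\zeta,\zeta\rangle.
\]
\end{lemma}

\begin{proof}
Write $m=m(s)$ and $m_0=m(s_0)$. We have $m\le2^{p-1}m_0$, and
\[
|m-m_0|\le c(p)\,\frac{m_0}{s_0-1}\,|s-s_0|\le c(p)\,\frac{m_0}{(s_0-1)s_0}\,|s^2-s_0^2|.
\]
Indeed, the first inequality follows from the bound on $m$ if $|s-s_0|\ge(s_0-1)/2$, and from \eqref{mprime} otherwise. Since $H_{p-1}(\xi)-H_{p-1}(\xi_0)=m(\xi-\xi_0)+(m-m_0)\xi_0$, identity \eqref{Eid} shows that the quantity to be estimated is at most
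\[
c(p)\,\cE(\xi,\xi_0)\Big[m_0|\zeta|^2+\frac{m_0}{(s_0-1)s_0}|\xi_0\zeta|^2\Big].
\]
By \eqref{mprime}, $m_0/(s_0-1)\le m'(s_0)+m_0/s_0$. Hence the bracket is at most $2\langle\ba(\xi_0)\zeta,\zeta\rangle$.
\end{proof}

\subsection{The differentiated system}

Let $f=0$. In the open set $\{w>0\}$ the gradient is continuous and the system is locally uniformly parabolic with a smooth flux. Thus $u$ is smooth there, by linear parabolic theory. In this set we write $m=m(|Du|)$, $\ba=\ba(Du)$ and $e=|Du|^2/2$. Differentiating the system gives
\begin{equation}\label{diff}
\partial_tD_ku=\sum_iD_iT_{ik},\qquad T_{ik}=m\,D_iD_ku+D_km\,D_iu.
\end{equation}
We multiply by $D_ku$, sum over $k$, and use $Dm=(m'/|Du|)De$. This yields
\begin{equation}\label{eeq}
e_t=\dv(\ba De)-m|D^2u|^2-\langle Dm,De\rangle,\qquad\text{where }\langle Dm,De\rangle\ge0.
\end{equation}

\section{The homogeneous system}\label{sec:hom}

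In this section $M\ge2$ is fixed, and $u$ is a weak solution with $f=0$ and $|Du|\le M$ in a neighbourhood of the closure of the cylinders considered. The parameter $\Lambda$ is larger than a constant $\Lambda_0(n,N,p,M)$, which we increase when needed. We write
\[
X\lesssim Y\qquad\text{if}\qquad X\le\Lambda^{c}\,Y\ \text{ with }c=c(n,N,p).
\]
Every constant depending only on $n,N,p,M$ is $\lesssim1$. So are $m$, $1/m$, $m'$ and $|m''|$ on the interval $[1+\frac1{4\Lambda},M+2]$.

\subsection{A regularity criterion}

The next lemma is the usual linearization argument of partial regularity theory (compare \cite{AG,DM,BDGP2}). We prove it because we need the dependence on $\Lambda$ to be polynomial.

\begin{lemma}\label{epsreg}
There is $k_1=k_1(n,N,p)$ such that the following holds. If $1+1/\Lambda\le|\xi_0|\le M$ and
\[
\fint_{Q_r(z_0)}|Du-\xi_0|^2\,dz\le\Lambda^{-k_1},
\]
then $w(z_0)>0$, $|Du(z_0)-\xi_0|\le\frac1{2\Lambda}$, and
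\[
\fint_{Q_\rho(z_0)}|Du-Du(z_0)|^2\,dz\le\frac\rho r\qquad\text{for }0<\rho\le r.
\]
\end{lemma}

\begin{proof}
We may assume $Q_r(z_0)=Q_1(0)$. Let $|\xi-\xi_0|\le\frac1{2\Lambda}$ and $E=\fint_{Q_1}|Du-\xi|^2dz$. Let $\theta\le1/8$ and $h=\theta^{n/2+3}$, and suppose that $E\le h^{n+4}$.

The symmetric tensor $\mathbb A=DH_{p-1}(\xi)$ is positive definite, with $|\mathbb A|+|\mathbb A^{-1}|\lesssim1$. The map $U=u-\xi x$ solves
\[
U_t-\dv(\mathbb ADU)=\dv\mathcal R,\qquad|\mathcal R|\lesssim|DU|^2.
\]
Here we used Taylor's formula where $|DU|\le\frac1{4\Lambda}$, and the boundedness of $\mathcal R$ elsewhere.

Let $U_h$ and $\mathcal R_h$ be the mollifications in $x$ at scale $h$. In $Q_{1/2}$ we have
\[
\|U-U_h\|_{L^2}^2\lesssim h^2E,\qquad\|\dv\mathcal R_h\|_{L^1_tL^2_x}\lesssim h^{-1-n/2}E.
\]
Let $W$ solve $W_t-\dv(\mathbb ADW)=\dv\mathcal R_h$ in $Q_{1/2}$, with zero values on the parabolic boundary. The energy estimate gives
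\[
\|W\|_{L^2}^2+\|DW\|_{L^2}^2\lesssim h^{-n-2}E^2\le h^2E.
\]
The map $V=U_h-W$ solves the homogeneous linear system, and $\|DV\|^2_{L^2}\lesssim E$. Caccioppoli's inequality, applied to a fixed number of derivatives of $V$, and Sobolev's embedding give
\[
|DV|^2+|D^2V|^2+|V_t|^2\lesssim E\qquad\text{in }Q_{1/4}.
\]
Setting $\xi'=\xi+DV(0)$, we obtain $|\xi'-\xi|^2\lesssim E$ and
\[
\fint_{Q_{2\theta}}|u-V(0)-\xi'x|^2dz\lesssim(\theta^4+\theta^{-n-2}h^2)E=2\theta^4E.
\]

If $E$ is below a suitable negative power of $\Lambda$, then $1+\frac1{4\Lambda}\le|\xi'|\le M+2$. In that case \eqref{Eid} gives $|Du-\xi'|^2\lesssim\cE(Du,\xi')$, and $|H_{p-1}(Du)-H_{p-1}(\xi')|\lesssim|Du-\xi'|$. We test \eqref{eq} with $u-V(0)-\xi'x$ times the square of a cut-off function, and get
\[
\fint_{Q_\theta}|Du-\xi'|^2dz\le\Lambda^{c}\theta^2E
\]
with some $c=c(n,N,p)\ge1$. We fix $\theta=\Lambda^{-c}$, so that the right-hand side equals $\theta E$.

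If $k_1$ is large, this step can be iterated starting from $\xi_0$. It produces matrices $\xi_j$ with
\[
\fint_{Q_{\theta^j}}|Du-\xi_j|^2dz\le\theta^j\Lambda^{-k_1},\qquad|\xi_{j+1}-\xi_j|^2\lesssim\theta^j\Lambda^{-k_1},\qquad|\xi_j-\xi_0|\le\frac1{2\Lambda}.
\]
Their limit $\xi_*$ satisfies $\fint_{Q_\rho}|Du-\xi_*|^2dz\lesssim\rho\Lambda^{-k_1}$ for $\rho\le1$. Since $H_1(Du)$ is continuous, its value at $0$ is $H_1(\xi_*)$. The lemma follows, after increasing $k_1$.
\end{proof}

\subsection{A quantitative strong maximum principle}

We first construct a function of the gradient that is almost a subsolution of an equation with constant coefficients.

\begin{lemma}\label{cap}
Let $\sigma=\Lambda^{-k}$, with $k$ large in terms of $n,N,p$. Assume that $1+1/\Lambda\le|\xi_0|\le M$ and that $|Du|^2\le|\xi_0|^2+2\sigma^4$ in a cylinder $Q$. Set $\ba_0=\ba(\xi_0)$. Then there are $\Phi\in C^2(Q,[0,1])$ and $F\in C^1(Q,\R^n)$ such that
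\begin{gather}
|Du-\xi_0|^2\lesssim\Phi\lesssim\sigma+\sigma^{-3}|Du-\xi_0|,\label{Phi1}\\
\Phi_t-\dv(\ba_0D\Phi)\ge-\dv F+\sigma^{-1/2}|F|^2.\label{Phi2}
\end{gather}
The exponents implicit in \eqref{Phi1} do not depend on $k$.
\end{lemma}

\begin{proof}
With $e_0=|\xi_0|^2/2$, define
\[
y=\big(1-\sigma+\sigma^{-3}(e-e_0)\big)_+,\qquad P=y^3,\qquad Z=\frac{\sigma^2}{\sigma^2+|Du-\xi_0|^2},\qquad\Phi=1-PZ.
\]
By hypothesis $0\le y\le1$. Hence $1-Z\le\Phi\le3(1-y)+(1-Z)$, and \eqref{Phi1} follows. The function $y$ vanishes where $w<\frac1{2\Lambda}$. Therefore $\Phi\in C^2(Q)$, and the computations below need only be made where $w\ge\frac1{2\Lambda}$.

As a function of $Du$, $Z$ has first and second derivatives bounded by $CZ/\sigma$ and $CZ/\sigma^2$. We use \eqref{diff} and set $G_i=\sum_j\frac{\partial Z}{\partial(D_ju)}\cdot T_{ij}$. Then
\[
|G|+|DZ|\lesssim\sigma^{-1}Z|D^2u|,\qquad|Z_t-\dv G|\lesssim\sigma^{-2}Z|D^2u|^2.
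\]
Let $P'=3\sigma^{-3}y^2$ and $P''=6\sigma^{-6}y$ be the derivatives of $P$ with respect to $e$. From \eqref{eeq} we get
\[
(PZ)_t\le\dv(ZP'\ba De+PG)-ZP''\langle\ba De,De\rangle-ZP'm|D^2u|^2+\mathcal R,
\]
where
\[
\mathcal R=-P'\langle\ba De,DZ\rangle-P'\langle De,G\rangle+P(Z_t-\dv G).
\]
Define $X,Y\ge0$ by $X^2=\sigma^{-6}yZ|De|^2$ and $Y^2=\sigma^{-3}y^2Z|D^2u|^2$. The two dissipative terms add up to at most $-3m(X^2+Y^2)$, while
\[
|\mathcal R|\lesssim\sigma^{1/2}XY+\sigma Y^2.
\]
The field under the divergence equals $\ba_0D(PZ)+F$, where
\[
F=ZP'(\ba-\ba_0)De+P(G-\ba_0DZ).
\]
Since $Z^{1/2}|\ba-\ba_0|\lesssim Z^{1/2}|Du-\xi_0|\le\sigma$, we have $|F|\lesssim\sigma X+\sigma^{1/2}Y$. As $1/m\lesssim1$, for large $k$ we conclude that
\[
|\mathcal R|+\sigma^{-1/2}|F|^2\le3m(X^2+Y^2).
\]
This proves \eqref{Phi2}.
\end{proof}

\begin{proposition}\label{SMP}
There is $k_2=k_2(n,N,p)\ge k_1+1$ such that the following holds with $\sigma=\Lambda^{-k_2}$. If $w(z_0)\ge1/\Lambda$ and
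\[
|Du|^2\le|Du(z_0)|^2+2\sigma^4\qquad\text{in }Q_r(z_0),
\]
then
\[
\fint_{Q_{\sigma^2r}(z_0)}|Du-Du(z_0)|^2dz\le\tfrac12\Lambda^{-k_1}.
\]
\end{proposition}

\begin{proof}
We take $z_0=0$ and set $\xi_0=Du(0)$, $\ba_0=\ba(\xi_0)$ and $E(\rho)=\fint_{Q_\rho}|Du-\xi_0|^2dz$. By continuity, $E(\rho)\to0$ as $\rho\to0$. It is therefore enough to prove that
\begin{equation}\label{double}
\rho\le\sigma^2r\ \text{ and }\ E(\rho)\le\Lambda^{-k_1}\qquad\Longrightarrow\qquad E(2\rho)\le\tfrac12\Lambda^{-k_1}.
\end{equation}
None of the implicit exponents below depends on $k_2$, which is chosen large.

We rescale so that $\rho=\frac12\min\{1,m(|\xi_0|)^{1/2}\}$. Then $1/\rho\lesssim1$, and the hypotheses hold in $Q_{1/\sigma}$. Put
\[
|x|_0=\langle\ba_0^{-1}x,x\rangle^{1/2},\qquad\mathcal B_\lambda=\{|x|_0<\lambda\}.
\]
Our normalization ensures that $Q_{2\rho}\subset\mathcal B_1\times(-1,0)$.

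\smallskip\noindent\textbf{Step 1: backward in time.}
For $t<0$ let
\[
\Gamma(x,t)=(4\pi|t|)^{-n/2}(\det\ba_0)^{-1/2}\exp\big(-|x|_0^2/(4|t|)\big).
\]
It solves $\Gamma_t+\dv(\ba_0D\Gamma)=0$, and satisfies
\[
\int\Gamma\,dx=1,\qquad\int|x|^2\Gamma\,dx\lesssim|t|,\qquad\int\frac{|D\Gamma|^2}{\Gamma}\,dx\lesssim\frac1{|t|}.
\]
Take $\eta\in C_0^\infty(B_{1/\sigma},[0,1])$ with $\eta=1$ in $B_{1/(2\sigma)}$ and $|D\eta|^2+|D^2\eta|\le C\sigma^2$. With $\Phi$ from Lemma \ref{cap}, set $I(t)=\int\Phi\eta^2\Gamma\,dx$. By \eqref{Phi2} and Young's inequality, for $-2\le t<0$,
\begin{equation}\label{mono}
-I'(t)\le\int\big|(\eta^2\Gamma)_t+\dv(\ba_0D(\eta^2\Gamma))\big|\,dx+\frac{\sigma^{1/2}}4\int\frac{|D(\eta^2\Gamma)|^2}{\eta^2\Gamma}\,dx\lesssim\frac{\sigma^{1/2}}{|t|}.
\end{equation}

Let $\varrho=\sigma^{2n+13}$. Lemma \ref{epsreg} gives $E(\varrho/\sigma)\lesssim\sigma^{2n+12}$. For $-\varrho^2<t<-\varrho^2/2$ we have $\Gamma\lesssim\varrho^{-n}$, and the mass of $\Gamma$ outside $B_{\varrho/\sigma}$ is $\lesssim\sigma^2$. By \eqref{Phi1}, the mean of $I$ over this time interval is therefore
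\[
\lesssim\sigma+\sigma^{-3}\sigma^{-n-2}E(\varrho/\sigma)^{1/2}\lesssim\sigma.
\]
Integrating \eqref{mono}, we obtain $I(t)\lesssim\sigma^{1/2}\log(1/\sigma)\lesssim\sigma^{1/3}$ for $-2\le t\le-1$.

Define $\lambda>0$ by $\lambda^2=\frac16\log(1/\sigma)$. Then $\mathcal B_\lambda\subset B_{1/(2\sigma)}$, and $1/\Gamma\lesssim\exp(\lambda^2)$ in $\mathcal B_\lambda\times[-2,-1]$. Using \eqref{Phi1} again, we find a time $t_1\in(-2,-1)$ with
\begin{equation}\label{slice}
\int_{\mathcal B_\lambda}|Du(x,t_1)-\xi_0|^2dx\lesssim\exp(-\lambda^2).
\end{equation}

\noindent\textbf{Step 2: forward in time.}
Let $U=u-\xi_0x-b$, where $b\in\R^N$ is chosen so that $U(\cdot,t_1)$ has mean zero in $\mathcal B_\lambda$. Then
\begin{equation}\label{Ub}
\int_{\mathcal B_\lambda}|U(x,t_1)|^2dx\lesssim\lambda^2\exp(-\lambda^2),\qquad|U|\lesssim\lambda\ \text{ in }\mathcal B_\lambda\times(t_1,0).
\end{equation}
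The first bound follows from \eqref{slice} and Poincar\'e's inequality. The second holds because $|DU|\le2M$ and because, by the system, the mean of $U$ against a fixed smooth weight supported in $B_1$ has a bounded time derivative.

With $c_0$ from Lemma \ref{alg}, set $\gamma=1/(16c_0)$, $K=\gamma\lambda^2/4$ and
\[
\psi(x,t)=\exp(-Kt)\,\big(\exp(-\gamma\lambda|x|_0)-\exp(-\gamma\lambda^2)\big)_+.
\]
We test $U_t=\dv(H_{p-1}(Du)-H_{p-1}(\xi_0))$ with $2\psi^2U$. Lemma \ref{alg} applies, since $|Du|\le|\xi_0|+\sigma^4\le2|\xi_0|-1$. Together with Young's inequality it gives
\[
\frac d{dt}\int\psi^2|U|^2dx+\int\psi^2\cE(Du,\xi_0)\,dx\le\int|U|^2\big[2\psi\psi_t+4c_0\langle\ba_0D\psi,D\psi\rangle\big]dx.
\]
In $\mathcal B_\lambda\times(-2,0)$ the bracket equals
\[
-2K\psi^2+K\big(\psi+\exp(-Kt-\gamma\lambda^2)\big)^2\le2K\exp(-\gamma\lambda^2),
\]
and $\psi^2\le\exp(\gamma\lambda^2)$ there. Integrating over $(t_1,0)$ and using \eqref{Ub}, we get
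\[
\int_{t_1}^0\int\psi^2\cE(Du,\xi_0)\,dx\,dt\lesssim\lambda^{n+4}\exp(-\gamma\lambda^2).
\]
In $Q_{2\rho}$ we have $\psi\ge\frac12\exp(-\gamma\lambda)$, since $\lambda$ is large. By \eqref{Eid} we conclude that
\[
E(2\rho)\lesssim\lambda^{n+4}\exp(2\gamma\lambda-\gamma\lambda^2)\lesssim\exp(-\gamma\lambda^2/2)=\sigma^{\gamma/12}.
\]
As $\gamma$ depends only on $p$, this proves \eqref{double} for $k_2=k_2(n,N,p)$ large enough.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We first treat the homogeneous system. We then prove a comparison estimate, and use it to pass to a general datum.

\begin{proof}[Proof of Theorem \ref{T1}]
\textbf{Step 1: the case $f=0$.}
Let $\beta=1/(5k_2)$. We claim that, if $u$ solves the homogeneous system in $Q_r$ and $|Du|\le M$ there, then
\begin{equation}\label{hom}
\osc_{Q_\rho}H_1(Du)\le C(n,N,p,M)\,\big[\log(r/\rho)\big]^{-\beta}\qquad\text{for }0<\rho\le r/2.
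\end{equation}
By shrinking the cylinder slightly, moving it slightly into the past and rescaling, we may assume that $r=1$ and that the hypotheses hold near $\overline{Q_1}$.

Let $\Lambda\ge\Lambda_0$, $\sigma=\Lambda^{-k_2}$ and $r_j=\sigma^{3j}$. The maxima $M_j$ of $(1+w)^2$ over $\overline{Q_{r_j}}$ form a nonincreasing sequence in $[1,M^2]$. Hence there is $j\le M^2\sigma^{-4}$ with $M_j\le M_{j+1}+2\sigma^4$. Let $z_1\in\overline{Q_{r_{j+1}}}$ be a point where $M_{j+1}$ is attained. We show that
\begin{equation}\label{oscL}
\osc_{Q_{r_{j+1}}}H_1(Du)\le2/\Lambda.
\end{equation}

This is clear if $w(z_1)<1/\Lambda$. Otherwise, Proposition \ref{SMP} applies in $Q_{r_j/2}(z_1)\subset Q_{r_j}$. With $\varrho=\sigma^2r_j/2$ it gives
\[
\fint_{Q_\varrho(z_1)}|Du-Du(z_1)|^2dz\le\tfrac12\Lambda^{-k_1}.
\]
For every $z_2\in Q_{r_{j+1}}$ we have $|Q_\varrho(z_2)\setminus Q_\varrho(z_1)|\le C\sigma|Q_\varrho|$. Thus the same mean over $Q_\varrho(z_2)$ is at most $\frac12\Lambda^{-k_1}+CM^2\sigma\le\Lambda^{-k_1}$. Lemma \ref{epsreg} yields $|Du(z_2)-Du(z_1)|\le\frac1{2\Lambda}$, and \eqref{oscL} follows.

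Since $\log(1/r_{j+1})\le\sigma^{-5}=\Lambda^{1/\beta}$, we obtain \eqref{hom} by choosing $\Lambda=|\log\rho|^\beta$. If this number is smaller than $\Lambda_0$, then \eqref{hom} is trivial.

\smallskip\noindent\textbf{Step 2: the comparison estimate.}
From now on $C$ has the dependencies stated in the theorem. Fix $z_0\in Q_R$ and $r\le\min\{1,R\}$, and let all cylinders have vertex $z_0$. The theory of monotone operators provides a solution $v$ of the homogeneous system in $Q_r$ that agrees with $u$ on the parabolic boundary. Set
\[
\mathcal D=\fint_{Q_r}|H_1(Du)-H_1(Dv)|^pdz,\qquad\vartheta=1-\frac{n+2}q>0.
\]
Note that $|Du-Dv|\le2+|H_1(Du)-H_1(Dv)|$. We test the difference of the two systems with $u-v$, and use \eqref{Ep} and Poincar\'e's inequality. This gives
\[
\mathcal D\le Cr\Big(\fint_{Q_r}|f|^2dz\Big)^{1/2}\Big(\fint_{Q_r}|Du-Dv|^2dz\Big)^{1/2}\le Cr^\vartheta\big(1+\mathcal D^{1/p}\big).
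\]
Therefore $\mathcal D\le Cr^\vartheta$ and $\fint_{Q_r}|Dv|^pdz\le C$. By Theorem \ref{known}(ii), $|Dv|\le C$ in $Q_{r/2}$.

\smallskip\noindent\textbf{Step 3: conclusion.}
Define $\lambda>1$ by $(n+2)(\lambda^2-1)=\vartheta/2$. Given a small $\rho$, apply Step 2 with $r=\rho^{1/\lambda}$. By \eqref{hom}, there is a matrix $\Xi$ with $|H_1(Dv)-\Xi|\le C|\log\rho|^{-\beta}$ in $Q_\rho$. For both $\rho'=\rho$ and $\rho'=\rho^\lambda$ we then have
\[
\fint_{Q_{\rho'}}|H_1(Du)-\Xi|\,dz\le C|\log\rho|^{-\beta}+C\big[(r/\rho')^{n+2}r^\vartheta\big]^{1/p}\le C|\log\rho|^{-\beta}.
\]
Let $\rho_j=\rho^{\lambda^j}$. The last estimate shows that the means of $H_1(Du)$ over $Q_{\rho_j}$ and $Q_{\rho_{j+1}}$ differ by at most $C\lambda^{-\beta j}|\log\rho|^{-\beta}$. Summing over $j$, we get
\[
\fint_{Q_\rho(z_0)}|H_1(Du)-H_1(Du(z_0))|\,dz\le C|\log\rho|^{-\beta}.
\]
If $\rho=2d(z_1,z_2)$, then $Q_\rho(z_1)\cap Q_\rho(z_2)$ contains a cylinder of radius $\rho/2$. This gives \eqref{main} when $d(z_1,z_2)$ is small. For the other pairs of points it follows from the boundedness of $Du$.
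\end{proof}

\section{Proof of Theorem \ref{T2}}

In this section $n=N\ge2$ and $f=0$. We use a small parameter $L>0$, which is subject to finitely many restrictions depending only on $n$ and $p$.

\subsection{The solution and its degeneracy set}

Let $r=|x|$. For a radial map $u=g(r,t)\,x/r$ we write $\mu=g_r$ and $\nu=g/r$. Then
\begin{equation}\label{rad}
r\nu_r=\mu-\nu,\qquad s^2:=|Du|^2=\mu^2+(n-1)\nu^2,\qquad|D^2u|^2=\mu_r^2+3(n-1)\nu_r^2,
\end{equation}
and the system becomes
\begin{equation}\label{geq}
g_t=(m\mu)_r+(n-1)m\nu_r,\qquad m=m(s).
\end{equation}
Radial sub- and supersolutions of \eqref{geq} obey the comparison principle. Indeed, if $u$ and $\tilde u$ have profiles $g$ and $\tilde g$, the test function $(g-\tilde g)_+x/r$ has gradient $\mathbf 1_{\{g>\tilde g\}}(Du-D\tilde u)$, and $H_{p-1}$ is monotone.

We set
\[
\nu_0=\sqrt{\frac{1-L}n},\qquad\mu_0=\sqrt{\frac{1+(n-1)L}n},\qquad g_0(r)=\nu_0r+(\mu_0-\nu_0)\big(r-\tfrac14\big)_+,
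\]
and $\nu_1=g_0(1)$. Then $\mu_0^2+(n-1)\nu_0^2=1$, and $n\nu_1^2>1$ for small $L$.

Let $u$ be the solution in $B_1\times(0,\infty)$ with initial and boundary datum $u_0=g_0(r)x/r$. It is the $L^2$ gradient flow of the convex functional $\frac1p\int_{B_1}(|Du|-1)_+^pdx$. Hence it exists, it is unique, its energy does not increase, and $u_t\in L^2$; see \cite{Br}. By uniqueness, $u$ is radial.

For the datum $u_0$, the function $m$ vanishes on $[0,1/4]$, while $\nu$ and $m$ increase on $[1/4,1]$ and $\mu$ is constant there. Thus $g_0$ is a stationary subsolution. We compare $u$ with $u_0$, with its own time translates, and with the stationary solution $\nu_1x$. This gives
\begin{equation}\label{basic}
g_t\ge0,\qquad\nu_0\le\nu\le\nu_1,\qquad|n\nu^2-1|\le nL.
\end{equation}
In particular, $S(\nu):=\sqrt{1-(n-1)\nu^2}\ge(2n)^{-1/2}$ for small $L$.

\begin{lemma}\label{struct}
There is a nonincreasing function $R:(0,\infty)\to[0,1/4]$ such that, for $0<r<1$ and $t>0$:
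\begin{itemize}
\item[(a)] if $r\le R(t)$, then $w=0$ and $\nu=\nu_0$; if $r>R(t)$, then $w>0$ and $\mu>S(\nu)$;
\item[(b)] $w(r,t)\le C_1w(r',t)$ for $r\le r'<1$, with $C_1=C_1(n,p)\ge1$;
\item[(c)] if $r>R(t)>0$, then $\mu\ge\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
Where $w>0$ we have $sS(\nu)\le|\mu|\le s$. Hence the absolute value of $J=m\mu\nu^{n-1}$ is comparable to $ms=w^{p-1}$. By \eqref{rad}, \eqref{geq} and \eqref{basic},
\[
J_r=\nu^{n-1}g_t+(n-1)\nu^{n-2}m\,r\nu_r^2\ge0\qquad\text{where }w>0.
\]
Fix $t$ and a component of $\{r\in(0,1):w(r,t)>0\}$. On it $\mu$ has constant sign, and $J$ tends to zero at any endpoint lying in $(0,1)$. If $\mu<0$, the left endpoint must be $0$, which is impossible because $g>0=g(0,t)$. So $\mu>0$, and the right endpoint is $1$. We conclude that the set is an interval $(R(t),1)$ with $0\le R(t)\le1$, that $\mu>S(\nu)$ on it, and that (b) holds.

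Next we prove that $R$ does not increase. Let $0<t_0<t_1$ and $R(t_0)<r_1<r_2<1$. We claim that
\begin{equation}\label{nolatent}
\mu\ge S(\nu)\qquad\text{a.e.\ in }(r_1,r_2)\times(t_0,t_1).
\end{equation}
Let $(r,t)$ be a point of this rectangle where $g_r$ exists, and let $t'$ be the supremum of the times $\theta\le t$ with $R(\theta)<r$. The flux vanishes in $B_r\times(t',t)$, so $g(r,t)=g(r,t')$. We integrate the inequality $\mu>S(\nu)$ at times $\theta\to t'$ with $R(\theta)<r$. Since $g$ is continuous and $g_t\ge0$, we obtain for $r'>r$
\[
g(r',t)-g(r,t)\ge g(r',t')-g(r,t')\ge\int_r^{r'}S(\nu(y,t'))\,dy.
\]
Dividing by $r'-r$ and letting $r'\downarrow r$ gives \eqref{nolatent}.

Now let $\varphi=[(r-r_1)(r_2-r)]_+^2$ and
\[
I(t)=\int(\mu-S(\nu))\varphi\,dr=-\int\big(g\varphi'+S(g/r)\varphi\big)dr.
\]
On the rectangle, $\mu$ lies between two positive constants. By \eqref{nolatent}, $\mu-S(\nu)=(s^2-1)/(\mu+S(\nu))$ is comparable to $w$, and $m\le Cw$. Here the constants may depend on the rectangle. Testing \eqref{geq} with the Lipschitz function $\varphi'+S'(\nu)\varphi/r$, we get
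\[
I'\ge\int m\,\big(\mu\varphi''-C|\varphi'|-C\varphi\big)dr\ge-C\int m\varphi\,dr\ge-CI.
\]
The middle inequality holds because $\varphi''$ is bounded away from zero and positive near the ends of $(r_1,r_2)$, where $\varphi$ and $\varphi'$ vanish. Since $I(t_0)>0$, the continuous function $\int w\varphi\,dr$ is bounded away from zero on $[t_0,t_1]$. Thus $R(t_1)<r_2$, and so $R(t_1)\le R(t_0)$.

It follows that the flux vanishes in $B_{R(t)}\times(0,t)$, and that $u=u_0$ there. Hence $R(t)\le1/4$, and (a) is proved.

Finally, let $R(t)>0$. Then $\mu>\nu$ just to the right of $R(t)$, because $S(\nu_0)=\mu_0>\nu_0$. Suppose that $\mu<\nu$ at some $r_2>R(t)$, and let $r_1<r_2$ be the last point where $\mu=\nu$. Then $\nu$ decreases on $(r_1,r_2)$, so $0<\mu(r_2)<\nu(r_2)<\nu(r_1)=\mu(r_1)$. This gives $J(r_2)<J(r_1)$, a contradiction. So (c) holds.
\end{proof}

The next lemma says that the ball $B_{R(t)}$ disappears in finite time, and bounds its speed by the flux.

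\begin{lemma}\label{speed}
The time $t_*=\sup\{t:R(t)>0\}$ is positive and finite, and $w(0,t_*)=0$. There is $C_2=C_2(n,L)$ such that, if $0<t<t_*$, $t'>t$ and $R(t')\le R(t)/4$, then
\begin{equation}\label{sp}
R(t)^2\le C_2\int_t^{t'}\sup_{B_{R(t)}}w(\cdot,\theta)^{p-1}\,d\theta.
\end{equation}
In particular, $R(t)^2/(t_*-t)$ is bounded on $[t_*/2,t_*)$.
\end{lemma}

\begin{proof}
For $r>R(t')$ we have $r\nu_r\ge S(\nu)-\nu$, and $S(\nu_0)-\nu_0>0$. Comparison with the corresponding ordinary differential equation gives $c=c(n,L)>0$ such that
\begin{equation}\label{gain}
\nu(r,t')\ge\nu_0+c\qquad\text{for }r>2R(t').
\end{equation}
Test the system with $\eta(r/R(t))\,x$, where $0\le\eta\in C_0^\infty(\frac12,1)$ is fixed and nonzero. By Lemma \ref{struct}(a) and \eqref{gain}, the integral of $u$ against this function increases by at least $cR(t)^{n+2}$ between $t$ and $t'$. Since $|H_{p-1}(Du)|=w^{p-1}$, we get \eqref{sp}.

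As $u(\cdot,t)\to u_0$ in $L^2$ when $t\to0$, \eqref{gain} also shows that $R(t)>0$ for small $t$. Testing with $u-\nu_1x$ and using \eqref{Eid}, we find
\[
\int_0^\infty\int_{B_1}|Du-\nu_1I|^2dx\,dt<\infty.
\]
By Theorem \ref{known}(ii), $Du$ is bounded in $B_{1/2}\times(1,\infty)$. Lemma \ref{epsreg}, with $\xi_0=\nu_1I$, then gives $w(0,t)>0$ for large $t$. Hence $0<t_*<\infty$, and $w(0,t_*)=0$ by continuity. The last assertion follows from \eqref{sp} by letting $t'\downarrow t_*$.
\end{proof}

\subsection{A barrier}

Let $\gamma=\frac{p-2}{p-1}$ and $b=\frac p{p-1}$. Note that $b>1$ and $b\gamma<1$.

\begin{lemma}\label{super}
At every point with $r>0$ and $0<w\le L$, the function $m$ satisfies
\begin{equation}\label{msuper}
Km^{-\gamma}m_t\ge\Delta m-C|\nu_r||m_r|-C\nu_r^2\,m.
\end{equation}
Here $C=C(n,p)$, and the coefficient $K=K(r,t)$ lies in $[1/C,C]$.
\end{lemma}

\begin{proof}
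At such a point $\mu$ and $\nu$ are both $n^{-1/2}+O(L)$. Let
\[
\omega=\frac{sm}{m'}=\frac{s^2(s-1)}{(p-2)s+1},
\]
which is an increasing function of $s$. Then $\ba De=(\omega+\mu^2)m_r\,x/r$, and \eqref{eeq} becomes
\[
\frac s{m'}\,m_t=(\omega+\mu^2)\Delta m+\omega_rm_r+2\mu\mu_rm_r-m_re_r-m\mu_r^2-3(n-1)m\nu_r^2.
\]
We have $\omega_rm_r\ge0$, $me_r^2=\omega m_re_r\ge0$ and $\mu\mu_r=e_r-(n-1)\nu\nu_r$. Hence the right-hand side is at least
\[
(\omega+\mu^2)\Delta m+\Big(1-\frac{2\omega}{\mu^2}\Big)m_re_r-C|\nu_r||m_r|-Cm\nu_r^2.
\]
For small $L$ we have $2\omega\le\mu^2$. Since $m'$ is comparable to $m^\gamma$, \eqref{msuper} follows.
\end{proof}

We write $\tau=\tau(t)=t_*-t$. Let $\kappa=\kappa(n,p)\in(0,1)$ be a constant that will be fixed in Lemma \ref{barrier}. We call a point $(r,t)\in[0,\frac12]\times[t_*/2,t_*)$ \emph{admissible} if
\[
r^2\le\kappa^2\,w(r,t)^{p-2}\,\tau(t),
\]
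with the convention $w^0=1$. Define
\[
\delta(t_0)=\sup\{w(r,t):(r,t)\text{ is admissible and }t\ge t_0\}.
\]
This function is nonincreasing. Admissible points approach $(0,t_*)$ as $t\uparrow t_*$, so $\delta(t_0)\to0$ as $t_0\uparrow t_*$.

\begin{lemma}\label{hole}
If $t_0$ is close enough to $t_*$, then $R(t)^2\le4C_2\,\delta(t_0)^{p-1}\tau(t)$ for $t_0\le t<t_*$. In particular $\delta(t_0)>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{speed} we may assume that $w\le\kappa^2/(8C_2)$ in $B_{R(t_0)}\times[t_0,t_*)$. Considering admissible and non-admissible points separately, we find in this set
\[
w^{p-1}\le\delta(t_0)^{p-1}+\frac{r^2}{8C_2\tau}.
\]
Let $X$ be the supremum of $R^2/\tau$ on $[t_0,t_*)$, which is finite. Choose $t$ in this interval with $R(t)^2\ge X\tau(t)/2$, and define $t'$ by $\tau(t')=\tau(t)/32$. Then $R(t')\le R(t)/4$, and \eqref{sp} gives
\[
R(t)^2\le C_2\,\delta(t_0)^{p-1}\tau(t)+\tfrac18(\log32)\,R(t)^2.
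\]
Since $\log32<4$, we obtain $X\le4C_2\delta(t_0)^{p-1}$.
\end{proof}

Thus the degeneracy set is smaller than the diffusion length $(\delta^{p-2}\tau)^{1/2}$ by a factor of order $\sqrt\delta$. We now show that such a small set needs many scales to reduce $w$.

Fix a smooth $\chi:[0,\infty)\to[0,3]$ with $\chi(y)=1+y$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Put
\[
h(\rho)=\int_\rho^\infty y^{1-n}\chi(y)\,dy,\qquad h_1(\rho)=h(\rho)+\rho|h'(\rho)|.
\]
As $\rho\to0$, $h(\rho)$ is comparable to $\rho^{2-n}$ if $n\ge3$ and to $|\log\rho|$ if $n=2$. In both cases $h_1(\rho)=o(\rho^{1-n})$.

\begin{lemma}\label{barrier}
There are $\kappa,\eps_1,c_2\in(0,1)$, depending only on $n$ and $p$, such that the following holds. If $t_0$ is close enough to $t_*$ and $\delta=\delta(t_0)$, there are times $t_0\le t_1<t_2<t_*$ with
\begin{equation}\label{step}
\log\frac{\tau(t_1)}{\tau(t_2)}=\eps_1h\big(2\sqrt{C_2\delta}\,\big),\qquad\delta(t_2)\ge c_2\delta,
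\end{equation}
and such that $w(\sqrt{\tau(t)},t)\ge c_2\delta$ for $t_1\le t\le t_2$.
\end{lemma}

\begin{proof}
\textbf{Step 1: the barrier.}
Let $\rho_*\in(0,1)$ and $A\ge1$ be constants depending only on $n$ and $p$. They will be chosen, in this order, in Step 3. We define $\eps_1$, $\kappa$ and $\eps_0$ by
\[
\eps_1=\frac1{8\max\{A,h(\rho_*)\}},\qquad h(\kappa)=\frac1{\eps_1},\qquad\eps_0=\frac1{h(2\sqrt{C_2\delta})}.
\]
We may assume that $C_1\delta\le L$, $\eps_0\le\eps_1$ and $\tau(t_0)\le1/4$.

Choose an admissible point $(r_1,t_1)$ with $t_1\ge t_0$ and $w(r_1,t_1)\ge\delta/2$. Define $t_2$ by the equality in \eqref{step}. For $t_1\le t\le t_2$ set
\[
\ell=(\delta^{p-2}\tau)^{1/2},\qquad\rho=\frac r\ell,\qquad\eps=\eps_0+\eps_1\frac{\tau}{\tau(t_1)},\qquad\phi=1-A\int_{t_1}^t\frac{\eps}{\tau}\,dt'-\eps h(\rho).
\]
The term containing the integral is at most $2A\eps_1\le1/4$. Therefore
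\begin{equation}\label{phib}
\tfrac34-\eps h(\rho)\le\phi\le1,\qquad\text{and}\qquad\phi\ge\tfrac12\ \text{ for }\rho\ge\rho_*.
\end{equation}
Direct differentiation gives
\begin{equation}\label{phid}
\ell\phi_r=\eps\rho^{1-n}\chi(\rho),\qquad\ell^2\Delta\phi=\eps\rho^{1-n}\chi'(\rho),\qquad\tau\phi_t\le\eps\,(h_1(\rho)-A).
\end{equation}
Let $c_1=\frac14(2C_1)^{1-p}$. We claim that
\begin{equation}\label{claim}
m>\underline m:=c_1\delta^{p-1}\phi^b\qquad\text{on the compact set }\{t_1\le t\le t_2,\ r\le\tfrac12,\ \phi\ge0\}.
\end{equation}

We first check this on the parabolic boundary of the set. Where $\phi\ge0$ we have $\rho>2\sqrt{C_2\delta}$, so $r>R(t)$ by Lemma \ref{hole}. Hence $m>0$ on the whole set, and \eqref{claim} holds where $\phi=0$. At time $t_1$, the inequality $\phi\ge0$ forces $r\ge\kappa\ell\ge r_1$, and Lemma \ref{struct}(b) gives $m\ge2c_1\delta^{p-1}$. Finally, $m(\frac12,\cdot)$ has a positive minimum on $[t_*/2,t_*]$, so \eqref{claim} holds at $r=\frac12$ when $\delta$ is small.

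Suppose that \eqref{claim} fails. Then there is a first time $t>t_1$ at which $m=\underline m$ at some point $\hat r<\frac12$, and $\phi>0$ at this point.

\smallskip\noindent\textbf{Step 2: the size of $\nu_r$ at the contact point.}
We work at time $t$, and mark values at $\hat r$ with a hat. Let $\bar r<\hat r$ be the zero of $\phi$. Since $\hat m\le\delta^{p-1}/4$, we have $\hat w\le\delta$. By Lemma \ref{struct}(b), $0<w\le L$ on $[\bar r,\hat r]$.

Let $Y=n\nu^2$. By Lemma \ref{struct}(c), $s^2-Y=\mu^2-\nu^2\ge0$ on $[\bar r,\hat r]$. Hence, for small $L$,
\[
rY_r=\frac{2n\nu}{\mu+\nu}(s^2-Y)\ge(n-1)(s^2-Y).
\]
This can be written as
\begin{equation}\label{ode}
\big(r^{n-1}(\hat s^2-Y)\big)_r\le(n-1)r^{n-2}(\hat s^2-s^2).
\end{equation}
If $s<\hat s$, then $m/\hat m\le(w/s)/(\hat w/\hat s)$, that is, $\hat s-s\le s\hat w\,(1-m/\hat m)$. Since $m/\hat m\ge(\phi/\hat\phi)^b$, we get in all cases
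\[
\hat s^2-s^2\le CL\,(1-\phi/\hat\phi)\qquad\text{on }[\bar r,\hat r].
\]
Also $\hat s^2-Y(\bar r)\le CL$, by \eqref{basic}. We integrate \eqref{ode} and use \eqref{phid}:
\begin{align*}
\hat r^{n-1}\hat\phi\,(\hat s^2-\hat Y)&\le CL\Big[\bar r^{n-1}\hat\phi+\int_{\bar r}^{\hat r}(n-1)r^{n-2}(\hat\phi-\phi)\,dr\Big]\\
&=CL\int_{\bar r}^{\hat r}r^{n-1}\phi_r\,dr\le CL\,\eps\,\ell^{n-2}\hat r.
\end{align*}
As $r\nu_r=(s^2-Y)/(\mu+\nu)\ge0$, we conclude that at the contact point
\begin{equation}\label{nur}
\ell\phi|\nu_r|\le C(n,p)\,L\,\eps\rho^{1-n}.
\end{equation}

\noindent\textbf{Step 3: the contact is impossible.}
At the contact point $m_t\le\underline m_t$, $m_r=\underline m_r$ and $\Delta m\ge\Delta\underline m$. We insert this in \eqref{msuper}, multiply by $\ell^2\phi^2/(b\,\underline m)$, and use \eqref{phid} and \eqref{nur}. With a number $K'\in[1/C,C]$, we find
\begin{equation}\label{contact}
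K'\phi^{1-b\gamma}\,\eps\,(h_1-A)\ge\phi\,\eps\rho^{1-n}\chi'+\eps^2\rho^{2-2n}\big[(b-1)\chi^2-CL\big].
\end{equation}
Here $C$ depends only on $n$ and $p$. Our last restriction on $L$ is $CL\le(b-1)/2$.

If $\rho\le1$, then $\chi\ge1$ and $\chi'=1$. By \eqref{phib} and the bound $h\le C\rho^{1-n}$, the right-hand side of \eqref{contact} is then at least
\[
\eps\rho^{1-n}\Big(\phi+\frac{b-1}2\,\eps\rho^{1-n}\Big)\ge c(n,p)\,\eps\rho^{1-n}.
\]
The left-hand side is at most $C\eps h_1(\rho)$. Since $h_1=o(\rho^{1-n})$, we can choose $\rho_*(n,p)$ so that \eqref{contact} is false for $\rho\le\rho_*$.

If $\rho\ge\rho_*$, then $\phi\ge\frac12$, $h_1\le C(n,p)$, and the right-hand side of \eqref{contact} is at least $-C(n,p)\eps$. So \eqref{contact} is again false if $A(n,p)$ is large. This proves \eqref{claim}.

\smallskip\noindent\textbf{Step 4: conclusion.}
Let $c_2=(2^{-b}c_1)^{1/(p-1)}$. By \eqref{claim}, $w\ge c_2\delta$ wherever $\phi\ge\frac12$ and $r\le\frac12$. This applies at $r=\sqrt\tau$, where $\rho\ge1$.

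At time $t_2$ we have $\eps=\eps_0+\eps_1\exp(-\eps_1/\eps_0)\le2\eps_0$, which tends to zero with $\delta$. Hence, for small $\delta$, \eqref{phib} gives $\phi\ge\frac12$ at the point with $t=t_2$ and $\rho=\kappa c_2^{(p-2)/2}$. At this point $w\ge c_2\delta$, so the point is admissible. Therefore $\delta(t_2)\ge c_2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We regard $\delta$ as a nonincreasing function of $\varsigma=-\log\tau$. Start from a large $\varsigma_0>0$, and define
\[
\delta_i=\delta(\varsigma_i),\qquad\varsigma_{i+1}=\varsigma_i+\eps_1h\big(2\sqrt{C_2\delta_i}\,\big).
\]
Then $\varsigma_i\to\infty$. By \eqref{step} and monotonicity, $c_2\delta_i\le\delta_{i+1}\le\delta_i$.

Let $n\ge3$. If $\varsigma_{i+1}\le\varsigma\le\varsigma_{i+2}$, then $\varsigma\ge c\,\delta_i^{-(n-2)/2}$, and so
\[
\delta(\varsigma)\ge c_2^2\delta_i\ge c\,\varsigma^{-2/(n-2)}.
\]
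Let $n=2$. Then
\[
|\log\delta_{i+1}|^2-|\log\delta_i|^2\le C|\log\delta_i|\le C(\varsigma_{i+1}-\varsigma_i).
\]
Summing over $i$ gives $\delta(\varsigma)\ge\exp(-C\sqrt\varsigma)$ for large $\varsigma$.

Now let $r$ be small, and take $t_0=t_*-r^2$. There is an admissible point $(r',t)$ with $t\ge t_0$ and $w(r',t)\ge\delta(t_0)/2$. Since $r'\le r$, Lemma \ref{struct}(b) gives $w(r,t)\ge\delta(t_0)/(2C_1)$. On the other hand $w(0,t)=0$, because $R(t)>0$. This proves \eqref{lower}. Its right-hand side decays more slowly than every positive power of $r$, so no $H_\lambda(Du)$ is H\"older continuous near $(0,t_*)$.

Finally, let $\lambda>0$ and $q>n+2$. Suppose that $w^\lambda=|H_\lambda(Du)|$ has a spatial gradient in $L^q$ near $(0,t_*)$. Take $t_1$ and $t_2$ from Lemma \ref{barrier}. For a.e.\ $t\in[t_1,t_2]$, Morrey's inequality gives
\[
\int_{B_{\sqrt\tau}}|Dw^\lambda|^qdx\ge c\,\delta(t_2)^{\lambda q}\,\tau^{(n-q)/2}.
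\]
We integrate over the times with $\tau(t_2)\le\tau\le2\tau(t_2)$, which lie in $[t_1,t_2]$. It follows that $\delta(t_2)^{\lambda q}\tau(t_2)^{(n+2-q)/2}$ stays bounded as $t_0\uparrow t_*$. This contradicts the lower bounds on $\delta$, and the proof is complete.
\end{proof}

\end{document}
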